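\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\len}{\lambda}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{discussion}[theorem]{Discussion}

\begin{document}

\title[A short proof of the Hanumanthu--Huneke bound]{A short proof of the Hanumanthu--Huneke bound on the first Hilbert coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D40; Secondary 13A30, 13B22, 13H15}

\begin{abstract}
We give a short proof of the quadratic bound of Hanumanthu and Huneke on the first Hilbert coefficient of an ideal of finite colength in a one-dimensional Cohen--Macaulay local ring. The proof counts lengths along a single chain of submodules of an Artinian algebra, and it yields a sharper inequality. Combined with a theorem of Itoh, the same count works in every positive dimension. The essential rank is not needed, and the ring need not be an analytically unramified domain.
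\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian Cohen--Macaulay local ring of dimension $d\geq 1$ whose residue field is infinite, and let $I$ be an $\m$-primary ideal. These hypotheses are in force everywhere below. We write $\len$ for length over $R$ and $\bar I$ for the integral closure of $I$. The Hilbert coefficients $e_j=e_j(I)$ are the integers such that, for $n\gg0$,
$$\len(R/I^{n+1})=e_0\binom{n+d}{d}-e_1\binom{n+d-1}{d-1}+\cdots+(-1)^de_d.$$

Northcott \cite{N} bounded $e_1$ from below by $e_0-\len(R/I)$. The classical upper bound is $e_1(\m)\leq\binom{e_0(\m)}{2}$; see \cite{KM}. Elias \cite{E} and Rossi and Valla \cite{RV} obtained smaller bounds for ideals contained in a power of $\m$. Hanumanthu and Huneke \cite[Theorem 2.1]{HH} replaced the powers of $\m$ by any chain of integrally closed ideals
$$\m\supsetneq J_{k-1}\supsetneq\cdots\supsetneq J_1\supsetneq\bar I.$$
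For $d=1$ they proved that $e_1\leq\binom{e_0-k}{2}$, with strict inequality if $I\neq\bar I$. Their proof builds on \cite{RVV}. It applies the Eakin--Sathaye theorem \cite{ES} to the powers of $I$, applies the determinantal trick to each link of the chain, and then eliminates the reduction number by a quadratic inequality. They also gave a version for analytically unramified domains of any dimension \cite[Theorem 3.4]{HH}, which involves an invariant that they call the essential rank.

We deduce both theorems from the inequality
\begin{equation}\label{main}
e_1(I)\leq\binom{e_0(I)-\len(R/\bar I)+1}{2}-\len(\bar I/I).
\end{equation}
Section 2 proves it for $d=1$, using only the existence of a principal reduction and the fact that a finite ring extension is integral. Section 3 proves it for all $d$, with the help of Itoh's intersection theorem \cite{I}. Without its last term, \eqref{main} appears in \cite[Corollary 2.9]{HH} for one-dimensional analytically irreducible domains with algebraically closed residue field. Dung, Elias and Hoa \cite[Remark 4.8]{DEH} list that bound among those they could not lift to higher dimension.

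The principle behind the proof, that a suitable Hilbert function grows strictly until it reaches $e_0$, is not new. For $I=\m$ and $d=1$, inequality \eqref{growth} below is due to Herzog and Waldi \cite{HW}, and related growth results for the Ratliff--Rush filtration are in \cite{RV2}. The closest argument we know is that of Dung, Elias and Hoa \cite[Lemmas 2.2--2.4 and Proposition 3.1]{DEH}. They apply the principle to the associated graded ring modulo its zeroth local cohomology, in order to treat ideals $I\subseteq\m^b$. Started from $\len(R/\bar I)$ in place of $b$, their argument would also give \eqref{main} for $d=1$. It uses Ratliff--Rush closures, the Grothendieck--Serre formula and an inequality between $a$-invariants to control the postulation number. We need none of these. We count instead in a quotient of the blowup ring studied by Lipman \cite{L}, where the growth is immediate.

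\section{Dimension One}

When $d=1$ we have $\len(R/I^{n+1})=e_0(n+1)-e_1$ for $n\gg0$, so that
\begin{equation}\label{sum}
e_1=\sum_{n\geq0}\bigl(e_0-\len(I^n/I^{n+1})\bigr).
\end{equation}
It is therefore enough to bound the Hilbert function from below.

\begin{theorem}\label{onedim}
Suppose that $d=1$, and set $\ell=\len(R/\bar I)$. Then $\ell\leq e_0$, and
\begin{equation}\label{growth}
\len(I^n/I^{n+1})\geq\min\{e_0,\ \ell+n\}\qquad\text{for all }n\geq0.
\end{equation}
Consequently $e_1\leq\binom{e_0-\ell+1}{2}-\len(\bar I/I)$.
\end{theorem}

\begin{proof}
As the residue field is infinite, there is $x\in I$ with $I^{n+1}=xI^n$ for $n\gg0$. It is a nonzerodivisor because $R$ is Cohen--Macaulay. Put $B_n=x^{-n}I^n\subseteq R[1/x]$. Then $R=B_0\subseteq B_1\subseteq\cdots$ and $B_mB_n=B_{m+n}$, and $B_n$ equals a fixed module $B$ for $n\gg0$. Thus $B$ is a ring, finite over $R$. Let $V_n$ be the image of $B_n$ in $B/xB$.

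Division by $x^n$ carries $I^n$ onto $B_n$, and $I^{n+1}$ onto $xB_{n+1}\subseteq xB$. So it induces a surjection $I^n/I^{n+1}\to V_n$. For $n\gg0$ this is an isomorphism onto $B/xB$, whence $\len(B/xB)=e_0$.

If $a\in xB\cap R$, then $a/x$ is integral over $R$, and clearing denominators shows that $a\in\overline{(x)}\subseteq\bar I$. Hence $V_0=R/(xB\cap R)$ has length at least $\ell$. Since $V_{n+1}=V_1V_n$, an equality $V_n=V_{n+1}$ forces all later terms to equal $V_n$. So the chain $V_0\subseteq V_1\subseteq\cdots$ increases strictly until it reaches $B/xB$. This proves $\ell\leq e_0$ and \eqref{growth}.

Put $s=e_0-\ell$. The term $n=0$ of \eqref{sum} equals $s-\len(\bar I/I)$, and by \eqref{growth} the later terms are at most $s-1,s-2,\dots,1,0,0,\dots$. Adding these gives $e_1\leq\binom{s+1}{2}-\len(\bar I/I)$.
\end{proof}

The theorem of Hanumanthu and Huneke follows at once. The ideals $J_i$ do not have to be integrally closed.

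\begin{corollary}[{\cite[Theorem 2.1]{HH}}]\label{chain}
Suppose that $d=1$ and that there is a chain of ideals $\m\supsetneq J_{k-1}\supsetneq\cdots\supsetneq J_1\supsetneq\bar I$, where $k\geq1$. (For $k=1$ this means $\m\supsetneq\bar I$.) Then $e_1\leq\binom{e_0-k}{2}$, and the inequality is strict if $I$ is not integrally closed.
\end{corollary}

\begin{proof}
The chain gives $\ell\geq k+1$, so $1\leq e_0-\ell+1\leq e_0-k$. By Theorem~\ref{onedim}, $e_1\leq\binom{e_0-k}{2}-\len(\bar I/I)$.
\end{proof}

Equality holds in \eqref{main} in both of the next two examples.

\begin{example}
Let $K$ be an infinite field, let $a\geq2$, and take $R=K[[u^a,u^{a+1}]]$ and $I=\m$. This is a plane curve of multiplicity $a$, so $\len(\m^n/\m^{n+1})=\min\{a,n+1\}$. Here $e_0=a$, $\ell=1$ and $e_1=\binom a2$.
\end{example}

\begin{example}
Let $R=\mathbb R+u\,\mathbb C[[u]]$ and $I=u^a\mathbb C[[u]]$ with $a\geq2$. Then $I=\bar I$ and $\len(R/I^n)=2an-1$ for $n\geq1$. Hence $e_0=2a$, $\ell=2a-1$ and $e_1=1=\binom{e_0-\ell+1}{2}$. The integrally closed $\m$-primary ideals are the ideals $u^j\mathbb C[[u]]$ with $j\geq1$. A chain of them has $k\leq a-1$, so \cite[Theorem 2.1]{HH} gives only $e_1\leq\binom{a+1}{2}$.
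\end{example}

\begin{remark}
Let $G=\bigoplus_{n\geq0}I^n/I^{n+1}$. An element of $G_n$ maps to zero in $V_n$ exactly when it is killed by a power of the class of $x$ in $G_1$. Thus $V_n$ is the degree $n$ part of $G/H^0_{G_+}(G)$, the ring used in \cite{DEH}. Placing all these parts inside one algebra of length $e_0$ is what shortens the argument.
\end{remark}

\section{Higher Dimension}

In \cite{HH} the general case is reduced to dimension one by a generic specialization, and a lemma from Itoh's paper \cite{I} keeps track of integral closures. We repeat the count of Section 2 directly in dimension $d$, with multiplicities in place of lengths. The inclusion $xB\cap R\subseteq\bar I$ is replaced by the following result, which Huneke \cite{Hu} found independently for Cohen--Macaulay local rings containing a field.

\begin{theorem}[{Itoh \cite[Theorem 1]{I}}]\label{itoh}
If $Q$ is an ideal of a Noetherian ring generated by a regular sequence, then $Q^n\cap\overline{Q^{n+1}}=\overline{Q}\,Q^n$ for all $n\geq1$.
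\end{theorem}

Set $\ell=\len(R/\bar I)$ and $N_n=\binom{n+d-1}{d-1}$. Choose a minimal reduction $Q=(x_1,\dots,x_d)$ of $I$ and an integer $r\geq1$ with $I^{r+1}=QI^r$. The $x_i$ form a regular sequence, $\overline Q=\bar I$, and $\len(R/Q)=e_0$. In particular $\ell\leq e_0$. Since $Q^n/Q^{n+1}$ is free of rank $N_n$ over $R/Q$,
\begin{equation}\label{free}
\len(Q^n/JQ^n)=\len(R/J)\,N_n\qquad\text{for every ideal }J\supseteq Q.
\end{equation}

Let $G=\bigoplus_{n\geq0}I^n/I^{n+1}$, and let $P\subseteq G$ be the $G_0$-subalgebra generated by the classes of $x_1,\dots,x_d$ in $G_1$. For a finitely generated graded $P$-module $M$ put
$$e(M)=\lim_{n\to\infty}\len(M_n)/N_n .$$
This is a nonnegative integer. It is additive on short exact sequences and unchanged by shifts of degree, and $e(G)=e_0$. The role of $V_j$ is played by the $P$-module $F_j=PG_0+\dots+PG_j$. We have $F_j=G$ for $j\geq r$, and
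$$(F_j)_n=(Q^{n-j}I^j+I^{n+1})/I^{n+1}\qquad\text{for }n\geq j.$$
The ideals $Q^{n-j}I^j$ are those of Vaz Pinto's filtration of the Sally module \cite{V}.

\begin{lemma}\label{mult}
For all $j\geq0$ we have $e(F_j)\geq\min\{e_0,\ \ell+j\}$.
\end{lemma}

\begin{proof}
Since $I^{n+1}\subseteq\overline{Q^{n+1}}$, Theorem~\ref{itoh} gives $Q^n\cap I^{n+1}\subseteq\bar IQ^n$. So $(F_0)_n\cong Q^n/(Q^n\cap I^{n+1})$ has length at least $\ell N_n$ by \eqref{free}, and $e(F_0)\geq\ell$.

We have $F_{j+1}=F_j+G_1F_j$ for all $j$. Multiplication by a set of $m$ generators of $G_1$ therefore induces a surjection
$$(F_{j+1}/F_j)(-1)^{\oplus m}\longrightarrow F_{j+2}/F_{j+1}.$$
Hence $e(F_j)=e(F_{j+1})$ forces $e(F_{j+1})=e(F_{j+2})$. So the integers $e(F_j)$ increase strictly until they reach $e(G)=e_0$.
\end{proof}

\begin{theorem}\label{higherdim}
In every dimension $d\geq1$ we have
$$e_1\leq\binom{e_0-\ell+1}{2}-\len(\bar I/I).$$
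\end{theorem}

\begin{proof}
By \eqref{free}, $\len(R/Q^{n+1})=e_0\binom{n+d}{d}$. Hence $\len(I^{n+1}/Q^{n+1})/N_n$ tends to $e_1$. For $n\geq r$ consider the chain
$$Q^{n+1}\subseteq Q^nI\subseteq Q^{n-1}I^2\subseteq\cdots\subseteq Q^{n+1-r}I^r=I^{n+1}.$$
For $0\leq j<r$, its factor $Q^{n-j}I^{j+1}/Q^{n-j+1}I^j$ has length
$$\len(Q^{n-j}I^j/Q^{n-j+1}I^j)-\len(Q^{n-j}I^j/Q^{n-j}I^{j+1}).$$
Divided by $N_n$, the first term tends to the multiplicity of $Q$ on the module $I^j$. This is $e_0$, because $R/I^j$ has finite length and $d\geq1$. The second term is at least $\len((F_j)_n)$, because $Q^{n-j}I^{j+1}\subseteq I^{n+1}$. For $j=0$ it equals $\len(R/I)N_n$, by \eqref{free}. Sum over $j$, divide by $N_n$, and let $n\to\infty$ to obtain
$$e_1\leq e_0-\len(R/I)+\sum_{j=1}^{r-1}\bigl(e_0-e(F_j)\bigr).$$
Put $s=e_0-\ell$. By Lemma~\ref{mult}, the right side is at most
$$s-\len(\bar I/I)+\sum_{j\geq1}\max\{s-j,0\}=\binom{s+1}{2}-\len(\bar I/I).\qedhere$$
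\end{proof}

\begin{corollary}\label{all}
If $0\leq k\leq\len(R/\bar I)-1$, then $e_1\leq\binom{e_0-k}{2}$, with strict inequality if $I\neq\bar I$. In particular:
\begin{enumerate}
\item Corollary~\ref{chain} holds in every dimension $d\geq1$.
\item For every integer $t\geq1$ we have $e_1\leq\binom{e_0-n}{2}$, where $n=\lfloor(\len(R/\bar I)-1)/t\rfloor$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{higherdim}, noting that $1\leq e_0-\ell+1\leq e_0-k$.
\end{proof}

When $R$ is an analytically unramified domain and $t$ is the essential rank of $I$, statement (2) is \cite[Theorem 3.4]{HH}.

\begin{discussion}
Suppose that $I\subseteq\m^b$ with $b\geq1$. The ideals $\m,\overline{\m^2},\dots,\overline{\m^b}$ have different multiplicities, so they are distinct and $\ell\geq b$. If $\bar I\neq\overline{\m^b}$, then $\ell\geq b+1$, and Corollary~\ref{all} gives the bound $e_1\leq\binom{e_0-b}{2}$ of Elias \cite[Proposition 2.5]{E}.

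The bound of Theorem~\ref{higherdim} can also be written as $g(\ell)-\len(R/I)$, where $g(c)=\binom{e_0-c+1}{2}+c$. The function $g$ is nonincreasing on the integers $c\leq e_0$. So the theorem implies $e_1\leq g(b)-\len(R/I)$, which is the first inequality of \cite[Proposition 3.1]{DEH} for the module $R$. That proposition covers all Cohen--Macaulay modules of positive dimension, which we have not considered here.
\end{discussion}

\end{document}
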